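\documentclass[preprint,12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\CC}{\mathcal{C}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\begin{frontmatter}
\title{Local Ricci flow under almost non-negative curvature, without heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lai's theorem that a non-collapsed ball satisfying one of four almost non-negative curvature conditions carries a Ricci flow for a definite time, along which the lower curvature bound worsens by at most a fixed factor. Earlier proofs rest on Gaussian heat kernel bounds. We replace these by one Gronwall inequality for a local $L^p$ energy with the time-dependent exponent $p=1+\sqrt t$. We also give short direct proofs of the volume and curvature estimates needed to construct the flow.
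\end{abstract}
\end{frontmatter}

\section{Introduction and main results}

Many applications of Hamilton's Ricci flow \cite{H82},
\[
\partial_t g(t)=-2\Ric(g(t)),
\]
depend on a curvature condition that the flow preserves. Examples are non-negative curvature operator (Hamilton \cite{H86}), 2-non-negative curvature operator (H.~Chen \cite{Chen}), and the weakly $\mathrm{PIC}_1$ and $\mathrm{PIC}_2$ conditions (Brendle and Schoen \cite{BS}, see also Nguyen \cite{Ng}).

Let $\CC$ be the cone of curvature operators defined by such a condition, and let $\I$ be the curvature operator of the unit sphere. A negative lower bound $\Rm+\alpha_0\I\in\CC$ is in general not preserved. Bamler, Cabezas-Rivas and Wilking \cite{BCW} proved that on complete non-collapsed manifolds of bounded curvature it survives for a definite time, up to a constant factor. They localized this result for two of the four cones, and Simon and Topping \cite{ST1,ST2} treated local lower Ricci bounds in dimension three. The local statement for all four cones is due to Lai \cite[Theorem 1.1]{Lai}. Our purpose is to give a simpler proof of it.

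\begin{theorem}[Lai]\label{main}
For $n\in\mathbb N$, $v_0>0$ and $\alpha_0\in(0,1]$ there are $C=C(n,v_0)>0$ and $\tau=\tau(n,v_0,\alpha_0)>0$ with the following property. Let $\CC$ be the cone of curvature operators that are
\begin{enumerate}
\item non-negative, or
\item 2-non-negative, or
\item weakly $\mathrm{PIC}_2$, or
\item weakly $\mathrm{PIC}_1$.
\end{enumerate}
Let $(M^n,g_0)$ be a possibly incomplete Riemannian manifold containing a ball $B_{g_0}(x_0,s_0)\Subset M$, $s_0>4$, and assume
\begin{equation}\label{hyp}
\begin{cases}
\Rm_{g_0}+\alpha_0\I\in\CC &\text{on } B_{g_0}(x_0,s_0),\\
\Vol_{g_0}B_{g_0}(x,1)\ge v_0 &\text{for } x\in B_{g_0}(x_0,s_0-1).
\end{cases}
\end{equation}
Then $B_{g_0}(x_0,s_0-2)$ carries a Ricci flow $g(t)$, $t\in[0,\tau]$, which starts from $g_0$ and satisfies
\[
|\Rm|_{g(t)}\le\frac Ct\qquad\text{and}\qquad \Rm_{g(t)}+C\alpha_0\I\in\CC .
\]
\end{theorem}

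The main difficulty is to bound the function
\[
\ell(x,t):=\inf\{\varepsilon\ge0 : \Rm_{g(t)}(x)+\varepsilon\I\in\CC\}.
\]
By \cite{BCW} it satisfies
\begin{equation}\label{evol}
\partial_t\ell\le\Delta\ell+\scal\,\ell+c_n\ell^2 ,
\end{equation}
but the available bound $\scal\le C/t$ is not integrable in time. Lai handles this by splicing together the heat kernels of a sequence of complete flows, proving Gaussian and gradient bounds for the resulting kernel, and constructing a cut-off function whose Laplacian is bounded above. Hochard \cite{Ho2} obtained a local estimate for \eqref{evol} from heat kernels on nested domains.

The simplest earlier treatment we know is that of Lee and Tam \cite[Theorem 1.2]{LT}. They combine Gaussian bounds for a Dirichlet heat kernel with a separate local maximum principle for vanishing initial data, which was recently sharpened by Flower \cite{Fl}. To reach Theorem \ref{main} from their estimate, one still needs volume and curvature estimates such as those of \cite[Section 3]{Lai}. These rest on a volume lemma and a point-picking lemma from \cite{ST1}.

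Our proof uses none of these tools. We now describe its three ingredients.

\emph{The bound on $\ell$.} Suppose that $0<u\le1$ and $\partial_tu\le\Delta u+\scal\,u$. As observed in \cite{BCW}, the term $\scal\,u$ cancels against the evolution of the volume form $d\mu_t$ when one differentiates $\int u\,d\mu_t$. For a non-decreasing exponent $p(t)>1$ and a Lipschitz cut-off $\phi$, one integration by parts gives
\[
\frac d{dt}\int u^p\phi^2\,d\mu_t\le\int u^p\Big((p-1)\,\scal\,\phi^2+\frac p{p-1}|\nabla\phi|^2+2\phi\,\partial_t\phi\Big)d\mu_t .
\]
For $p=1+\sqrt t$, the coefficients $(p-1)\scal$ and $p/(p-1)$ are both $O(t^{-1/2})$. So is the rate at which distances shrink. Since $t^{-1/2}$ is integrable, Gronwall's inequality applies. Moser's mean value inequality, used only where the geometry is bounded, then gives a pointwise bound. Moving exponents and exponential weights are familiar from the work of Gross \cite{Gr} and Davies \cite{Da}. To our knowledge this use of them for \eqref{evol} is new.

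\emph{The volume bound.} On a non-collapsed unit ball with $\Ric\ge-1$ and $|\Rm|\le A/t$ we show that $\int\scal\le C\sqrt{A/t}$. Hence the volume lost by time $t$ is $O(\sqrt{At})$. The integral bound comes from averaging the second variation inequality over the geodesic flow, a device used by Smith \cite{Sm} to bound the Ricci curvature in $L^q$ for $q<1/2$.

\emph{The curvature bound.} We build the flow by repeated short extensions, as Hochard \cite{Ho1}, Simon and Topping \cite{ST2}, and Lai do. An extension turns the bound $|\Rm|\le a/t$ into $|\Rm|\le\gamma a/t$, where $\gamma$ is independent of $a$. Any point violating the first bound therefore has nearly maximal curvature, and we can blow up there without point-picking.

Apart from classical theorems, we quote only two results, both from \cite{BCW} and both also used in \cite{Lai}. They are the inequality \eqref{evol} and the vanishing of the asymptotic volume ratio of ancient solutions. We state them in Section \ref{s:prelim}. Section \ref{s:decay} contains the volume and curvature estimates, Section \ref{s:ell} the bound on $\ell$, and Section \ref{s:proof} the induction.

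\section{Preliminaries}\label{s:prelim}

\subsection{Conventions}

The case $n=1$ is trivial, so let $n\ge2$. For $n=2$ all four conditions are read as non-negative Gauss curvature. We take $|\Rm|$ to be the operator norm on 2-forms; another norm only changes $C$ in Theorem \ref{main}. Each cone $\CC$ is closed and convex, contains the non-negative operators, and is contained in the weakly $\mathrm{PIC}_1$ cone, on which $\Ric\ge0$. Thus
\begin{equation}\label{alg}
0\le\ell\le|\Rm|,\qquad \Ric\ge-(n-1)\ell .
\end{equation}

Manifolds are $n$-dimensional and need not be complete, and flows are smooth up to the ends of their time intervals. We write $B_t$, $d_t$ and $\Vol_t$ for balls, distances and volumes of $g(t)$. A bound stated without a domain holds everywhere.

\begin{defn}
Let $A\ge1$ and $\eta>0$. A Ricci flow $(N,g(t))$, $t\in[0,T]$, is \emph{$(A,\eta)$-controlled} if for all $t\in(0,T]$ we have $|\Rm|\le A/t$ and
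\[
\Vol_tB_t(x,r)\ge\eta r^n\qquad\text{whenever } r\le\sqrt t\text{ and }B_t(x,r)\Subset N .
\]
\end{defn}

This property is invariant under parabolic rescaling. It also passes to open subsets, because a relatively compact ball of an open subset is a ball of the ambient manifold.

\subsection{Two results of Bamler, Cabezas-Rivas and Wilking}

\begin{lem}[{\cite[Proposition 2.2]{BCW}}]\label{l:evol}
There is $c_n>0$ such that \eqref{evol} holds along every Ricci flow in the barrier sense. That is, at each interior point of space-time, $\ell$ is touched from below by a smooth function that satisfies \eqref{evol} at that point.
\end{lem}

For a locally Lipschitz function $u$, we say that $\partial_tu\le\Delta u+F$ holds \emph{weakly} if, for almost every $t$ and all compactly supported Lipschitz functions $\psi\ge0$,
\[
\int\big(\psi\,\partial_tu+\langle\nabla u,\nabla\psi\rangle\big)\,d\mu_t\le\int F\psi\,d\mu_t .
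\]
Inequality \eqref{evol} holds in this sense too. Indeed, $\ell$ is a convex function of the components of $\Rm$ in a smooth orthonormal frame, so it is locally Lipschitz and semiconvex in space-time. By Alexandrov's theorem and Lemma \ref{l:evol}, \eqref{evol} holds pointwise almost everywhere. By semiconvexity, the singular part of $\Delta\ell$ is non-negative.

The second result extends a theorem of Perelman \cite[11.4]{Pe}.

\begin{lem}[{\cite[Lemma 4.2]{BCW}}]\label{l:avr}
A complete non-flat Ricci flow, defined for $t\in(-\infty,0]$, with bounded and weakly $\mathrm{PIC}_1$ curvature satisfies $r^{-n}\Vol_0B_0(x,r)\to0$ as $r\to\infty$.
\end{lem}

\subsection{Classical local estimates}

Put $\beta=8n$. If $|\Rm|\le Q$ along a minimizing unit speed geodesic $c$, then the second variation formula gives
\begin{equation}\label{second}
\int_c\Ric(\dot c,\dot c)\le\frac\beta2\sqrt Q ;
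\end{equation}
see \cite[Section 17]{H95} or \cite[Lemma 8.3(b)]{Pe}. Integrating in time shows that a Ricci flow with $|\Rm|\le A/t$ satisfies
\begin{equation}\label{shrink}
B_t\big(x,r-\beta\sqrt{At}\big)\subset B_0(x,r)\qquad\text{whenever }B_0(x,r)\Subset N ;
\end{equation}
see \cite[Corollary 3.3]{ST1}.

By Cheeger, Gromov and Taylor \cite{CGT}, there is $\iota=\iota(n,\eta)\in(0,\frac15]$ such that any ball $B(x,r)\Subset N$ with $|\Rm|\le r^{-2}$ and volume at least $\eta r^n$ has
\begin{equation}\label{cgt}
\inj(x)\ge5\iota r .
\end{equation}

Finally, let $(N,g(t))$, $t\in[\frac12,1]$, be a Ricci flow with $|\Rm|\le Q$, $B_1(x,1)\Subset N$ and $\Vol_1B_1(x,1)\ge\eta$. By \eqref{cgt}, all the metrics $g(t)$ are uniformly equivalent to the Euclidean metric on a coordinate ball of definite size about $x$. Moser's mean value inequality \cite{Mo} (see \cite[Section 3]{CTY} for evolving metrics) therefore applies: if $u\ge0$ and $\partial_tu\le\Delta u+Qu$ weakly, then
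\begin{equation}\label{moser}
u(x,1)^2\le C(n,Q,\eta)\int_{1/2}^1\int_{B_t(x,1)}u^2\,d\mu_t\,dt .
\end{equation}

\subsection{Extension Lemma}

The next lemma is a version of Hochard's conformal completion \cite{Ho1,ST2}. We include a proof.

\begin{lem}[Extension Lemma]\label{l:ext}
There exists $\gamma_0=\gamma_0(n)\ge1$ such that the following holds. Let $(N,g)$ satisfy $|\Rm|\le\rho^{-2}$. Let $U\Subset N$ be open, with $B(y,5\rho)\Subset N$ and $\inj(y)\ge5\rho$ for all $y\in U$. Then $U$ carries a Ricci flow $h(t)$, $t\in[0,\rho^2/\gamma_0]$, with
\[
h(0)=g,\qquad |\Rm|_{h(t)}\le\gamma_0\rho^{-2},\qquad \tfrac14g\le h(t)\le4g .
\]
In particular, if $B_{h(t)}(y,r)\Subset U$, then $B_g(y,r/2)\Subset U$ and
\begin{equation}\label{extvol}
\Vol_{h(t)}B_{h(t)}(y,r)\ge2^{-n}\Vol_gB_g(y,r/2).
\end{equation}
\end{lem}

\begin{proof}
Rescale so that $\rho=1$. Take a maximal $1$-separated set $\{y_i\}\subset U$ and a smooth function $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put
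\[
f=1-\prod_i\chi\big(d(y_i,\cdot)\big).
\]
Then $f:N\to[0,1]$ is smooth, has compact support, and equals $1$ on $U$. By volume comparison, each point lies in at most $C(n)$ of the balls $\overline B(y_i,2)$. By Hessian comparison, it follows that $|\nabla f|+|\nabla^2f|\le C(n)$.

Let $h=f^{-2}g$ on $\{f>0\}$. The function $-\log f$ is proper there and $|d\log f|_h=|df|_g\le C(n)$, so each component is complete. On the plane spanned by $g$-orthonormal vectors $e_1,e_2$, the sectional curvature of $h$ is
\[
f^2\sec_g(e_1,e_2)+f\,\nabla^2f(e_1,e_1)+f\,\nabla^2f(e_2,e_2)-|\nabla f|^2 ,
\]
so $|\Rm|_h\le C(n)$. Shi's theorem \cite{Shi} gives a Ricci flow starting from $h$ whose existence time and curvature bound depend only on $n$. Restrict it to $U$, where $h=g$, and take $\gamma_0$ large.
\end{proof}

\section{Volume and Curvature Decay Lemmas}\label{s:decay}

In this section we assume a lower curvature bound at all times and derive the two estimates that define a controlled flow. We begin with a statement about a single metric.

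\begin{lem}\label{l:scal}
Given $n$ and $v>0$, there exists $C_0=C_0(n,v)$ such that the following holds. Let $(N,g)$ satisfy $\Ric\ge-1$ and $|\Rm|\le Q$, where $Q\ge1$. If $B(x,6)\Subset N$ and $\Vol B(x,2)\ge v$, then
\[
\int_{B(x,2)}(\scal+n)\,d\mu\le C_0\sqrt Q .
\]
\end{lem}

\begin{proof}
Let $P=\Ric+g\ge0$, so that $\tr P=\scal+n$. By volume comparison, there is $\lambda=\lambda(n,v)\in(0,1]$ with $\Vol B(y,\lambda)\le v/2$ for all $y\in B(x,2)$. For such $y$, let $\Sigma_y$ be the set of unit vectors $\xi\in T_yN$ whose geodesic $c_\xi$ is minimizing on $[0,\lambda]$.

The annulus $B(y,4)\setminus B(y,\lambda)$ has volume at least $v/2$, and each of its points lies on a minimizing geodesic with initial vector in $\Sigma_y$. Volume comparison in polar coordinates shows that the spherical measure of $\Sigma_y$ is at least some $m=m(n,v)>0$. Choose $b=b(n,m)>0$ so that the band $\{\xi:|\langle\xi,e\rangle|\le b\}$, for a unit vector $e$, has measure at most $m/2$. Then $\int_{\Sigma_y}\langle\xi,e\rangle^2d\xi\ge b^2m/2$ for every $e$. Diagonalizing $P$, we obtain
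\begin{equation}\label{trace}
\frac{b^2m}2\,\tr P(y)\le\int_{\Sigma_y}P(\xi,\xi)\,d\xi .
\end{equation}

Let $\Sigma=\bigcup_{y\in B(x,2)}\Sigma_y$. Define $F(\xi)=P(\xi,\xi)$ on $\Sigma$, and $F=0$ on the rest of the unit tangent bundle. Let $\Phi_s$ be the geodesic flow and $W$ the unit tangent bundle of $B(x,3)$. We claim that
\begin{equation}\label{line}
\int_0^\lambda F(\Phi_s\xi)\,ds\le\beta\sqrt Q\qquad\text{for all }\xi\in W .
\end{equation}
If $\Phi_{s'}\xi\in\Sigma$ for some $s'\in[0,\lambda]$, then $c_\xi$ is minimizing on $[s',\lambda]$. By \eqref{second} and $P\ge0$, the integral over $[s',\lambda]$ is at most $\frac\beta2\sqrt Q+1$. Now let $s'$ tend to its infimum, before which the integrand vanishes. This gives \eqref{line}. If there is no such $s'$, the integral is zero.

The geodesic flow preserves the Liouville measure, and $\Phi_s(W)\supset\Sigma$ for $0\le s\le\lambda$. Hence
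\[
\lambda\int_\Sigma F=\int_W\int_0^\lambda F\circ\Phi_s\,ds\le\beta\sqrt Q\,\Vol(W)\le C(n)\sqrt Q .
\]
Integrating \eqref{trace} over $B(x,2)$ finishes the proof.
\end{proof}

The next lemma takes the place of \cite[Lemma 2.3]{ST1}. It is essential that $\eta$ does not depend on $A$.

\begin{lem}[Volume Lemma]\label{l:vol}
Given $n$ and $v>0$, there exist $\eta\in(0,4^{-n}v]$ and $\theta\in(0,\beta^{-2}]$ such that the following holds for all $A\ge1$ and $r>0$. Let $(N,g(t))$, $t\in[0,T]$, be a Ricci flow with
\[
\Ric\ge-r^{-2},\qquad|\Rm|\le A/t,\qquad AT\le\theta r^2 .
\]
Suppose that $B_0(x,7r)\Subset N$ and $\Vol_0B_0(x,r)\ge vr^n$. Then for all $t\in[0,T]$ and $0<s\le r$ we have $B_t(x,s)\Subset N$ and $\Vol_tB_t(x,s)\ge\eta s^n$.
\end{lem}

\begin{proof}
Rescale so that $r=1$. Put $C_0=C_0(n,v/2)$ and $\theta=\min\{\beta^{-2},v^2/(8C_0)^2\}$. By \eqref{shrink}, $B_t(x,6)\Subset N$. Since $g(t)\le e^{2t}g(0)$, the fixed set $\Omega=B_0(x,1)$ lies in $B_t(x,2)$. As long as $\Vol_t\Omega\ge v/2$, Lemma \ref{l:scal} gives
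\[
-\frac d{dt}\Vol_t\Omega=\int_\Omega\scal\,d\mu_t\le\int_{B_t(x,2)}(\scal+n)\,d\mu_t\le C_0\sqrt{A/t},
\]
and therefore $\Vol_t\Omega\ge v-2C_0\sqrt\theta\ge3v/4$. By continuity this bound holds on all of $[0,T]$. The Bishop--Gromov inequality on $B_t(x,2)\supset\Omega$ now gives the lemma.
\end{proof}

The curvature estimate follows from a blow-up argument of the kind introduced by Perelman \cite[Section 11]{Pe} and used in \cite{BCW,ST1,Lai}.

\begin{lem}[Curvature Decay Lemma]\label{l:decay}
Given $n$, $\eta>0$ and $\gamma\ge1$, there exists $a\ge1$ such that the following holds. Let $(N,g(t))$, $t\in[\frac12,1]$, be a Ricci flow with $|\Rm|\le2\gamma a$ and $\ell\le1$. Suppose that $B_1(x,1)\Subset N$ and $\Vol_1B_1(x,r)\ge\eta r^n$ for all $r\le1$. Then $|\Rm|(x,1)\le a$.
\end{lem}

\begin{proof}
Otherwise there is a counterexample $(N_j,g_j(t),x_j)$ with $a=j$ for each $j\in\mathbb N$. The flows $j\,g_j(1+t/j)$, $t\in[-j/2,0]$, satisfy
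\[
|\Rm|\le2\gamma,\qquad\ell\le1/j,\qquad|\Rm|(x_j,0)>1 .
\]
Their balls $B_0(x_j,r)$ with $r\le\sqrt j$ are relatively compact and have volume at least $\eta r^n$. By \eqref{cgt} and the local form of Hamilton's compactness theorem \cite[Appendix E]{KL}, a subsequence converges to a complete ancient flow of bounded curvature. The limit is non-flat, has $\Rm\in\CC$, and has asymptotic volume ratio at least $\eta$. This contradicts Lemma \ref{l:avr}.
\end{proof}

\section{An energy estimate and the bound on $\ell$}\label{s:ell}

The following linear lemma replaces the heat kernel estimates of the earlier proofs.

\begin{lem}\label{l:energy}
Given $n$, $A\ge1$ and $\eta,K,\varepsilon>0$, there exist $D,\delta>0$ such that the following holds. Let $(N,g(t))$, $t\in[0,1]$, be $(A,\eta)$-controlled, with $\Ric\ge-K$ and $B_0(x,D)\Subset N$. Let $u:N\times[0,1]\to[0,1]$ be locally Lipschitz, with $u(\cdot,0)\le\delta$ and
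\begin{equation}\label{linear}
\partial_tu\le\Delta u+(\scal+nK)u\qquad\text{weakly.}
\end{equation}
Then $u(x,1)<\varepsilon$.
\end{lem}

\begin{proof}
Here $C$ denotes constants depending only on $n,A,\eta,K$. Choose $k=k(n,K)\ge1$ so that, when $\Ric\ge-K$, every relatively compact ball of radius $\rho\ge2$ has volume at most $e^{k\rho}$. For a number $\rho\ge2$ to be fixed at the end, set
\[
D=\rho+\beta\sqrt A,\qquad\delta=e^{-2k\rho}.
\]
By \eqref{shrink}, $B_t(x,\rho)\subset B_0(x,D)\Subset N$ for all $t$. Since $\scal+nK\ge0$, the larger function $(1-\delta)u+\delta$ also satisfies \eqref{linear}. Replacing $u$ by it, we may assume that $\delta\le u\le1$ and $u(\cdot,0)\le2\delta$.

Write $d=d_t(x,\cdot)$ and define
\[
p=1+\sqrt t,\qquad\phi=\big(e^{-kd}-e^{-k\rho}\big)_+,\qquad E(t)=\int u^p\phi^2\,d\mu_t .
\]
The function $\phi$ is Lipschitz in space-time and supported in a fixed compact set. So $E$ is continuous on $[0,1]$ and locally Lipschitz on $(0,1]$. Wherever $d<\rho$ and $\partial_td$ exists, it equals $-\int_c\Ric(\dot c,\dot c)$ along a minimizing geodesic $c$. By \eqref{second}, almost everywhere on $\{d<\rho\}$ we have
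\begin{equation}\label{cutoff}
\phi\le e^{-kd},\qquad|\nabla\phi|\le ke^{-kd},\qquad\partial_t\phi\le\frac C{\sqrt t}\,e^{-kd}.
\end{equation}

Since $p'\log u\le0$, we have $\partial_t(u^p)\le pu^{p-1}\partial_tu$. We test \eqref{linear} with $pu^{p-1}\phi^2$, use $\partial_t\,d\mu_t=-\scal\,d\mu_t$, and complete the square in $\nabla u$. For almost every $t$ this gives
\begin{align*}
E'&\le\int\Big(-p(p-1)u^{p-2}\phi^2|\nabla u|^2-2pu^{p-1}\phi\langle\nabla u,\nabla\phi\rangle\Big)d\mu_t\\
&\qquad+\int u^p\Big(\big((p-1)\scal+pnK\big)\phi^2+2\phi\,\partial_t\phi\Big)d\mu_t\\
&\le\int u^p\Big(\frac p{p-1}|\nabla\phi|^2+\big((p-1)\scal+pnK\big)\phi^2+2\phi\,\partial_t\phi\Big)d\mu_t .
\end{align*}
Our choice of $p$ gives $p/(p-1)\le2/\sqrt t$ and $(p-1)\scal\le n^2A/\sqrt t$. Using \eqref{cutoff}, and then $e^{-2kd}\le2\phi^2+2e^{-2k\rho}$, $u\le1$ and $\Vol_tB_t(x,\rho)\le e^{k\rho}$, we find
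\[
E'\le\frac C{\sqrt t}\int_{B_t(x,\rho)}u^pe^{-2kd}\,d\mu_t\le\frac C{\sqrt t}\big(E+e^{-k\rho}\big).
\]
As $E(0)\le2\delta e^{k\rho}=2e^{-k\rho}$, Gronwall's inequality yields $E\le Ce^{-k\rho}$ on $[0,1]$.

On $B_t(x,1)$ we have $\phi\ge e^{-k}-e^{-2k}$ and $u^2\le u^p$. For $t\ge\frac12$ the curvature is bounded by $2A$, so \eqref{moser} gives
\[
u(x,1)^2\le C\int_{1/2}^1E(t)\,dt\le Ce^{-k\rho}.
\]
It remains to fix $\rho$ so that the right side is less than $\varepsilon^2$.
\end{proof}

We apply the lemma at the first point where $\ell$ reaches a comparison function. At such a point its hypotheses hold automatically after rescaling. The result is a version of the local estimate of Hochard \cite{Ho2} and of Lee and Tam \cite{LT}.

\begin{prop}\label{p:ell}
Given $n$, $A\ge1$ and $\eta>0$, there exists $L=L(n,A,\eta)\ge2$ such that the following holds. Let $(N,g(t))$, $t\in[0,T]$, be $(A,\eta)$-controlled, with $\ell(\cdot,0)\le\alpha$ for some $\alpha>0$. If $B_0(x,r)\Subset N$, then
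\[
\ell(x,t)\le L\Big(\alpha+\frac t{r^4}\Big)\qquad\text{for all }t\in[0,T].
\]
\end{prop}

\begin{proof}
Take $D$ and $\delta$ from Lemma \ref{l:energy} with $K=16A(n+c_n)$ and $\varepsilon=\frac1{16}$. Put $L=\max\{2,\delta^{-1},A(3D)^4\}$. On $B=B_0(x,r)$ define
\[
\sigma=r-d_0(x,\cdot),\qquad w=L\big(\alpha+t\sigma^{-4}\big).
\]
It suffices to show that $\ell<w$ on $B\times[0,T]$. By continuity on $\overline B\times[0,T]$, the function $\ell$ is bounded there, and $\ell<2\alpha\le w$ up to some positive time. After that time, $w\to\infty$ uniformly as $\sigma\to0$. So if the inequality fails, there are a first time $s>0$ and a point $y\in B$ with
\[
Q:=\ell(y,s)=w(y,s).
\]

By \eqref{alg}, $Ls\,\sigma(y)^{-4}\le Q\le A/s$, and hence $\sigma(y)\ge3D\sqrt s$. Let $N'=B_0(y,\sigma(y)/2)$. Then $B_0(y,D\sqrt s)\Subset N'$, and
\[
\ell\le w\le16Q\le16A/s\qquad\text{on }N'\times[0,s].
\]
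Thus $u=\ell/(16Q)$ takes values in $[0,1]$ on this set, and $u(y,s)=\frac1{16}$. Since $Q\ge L\alpha$, we also have $u(\cdot,0)\le1/L\le\delta$.

Rescale the flow on $N'\times[0,s]$ so that $s$ becomes $1$. Then $\ell\le16A$. So $\Ric\ge-K$ by \eqref{alg}, and $u$ satisfies \eqref{linear} by \eqref{evol}. Lemma \ref{l:energy} gives $u(y,1)<\frac1{16}$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

Write $U(s)=B_{g_0}(x_0,s)$. By \eqref{hyp}, \eqref{alg} and the Bishop--Gromov inequality, there is $v=v(n,v_0)>0$ with
\begin{equation}\label{initvol}
\Vol_{g_0}B_{g_0}(x,r)\ge vr^n\qquad\text{for }x\in U(s_0-1),\ r\le1 .
\end{equation}
We fix the following constants in order. All of them depend only on $n$ and $v_0$.
\begin{enumerate}
\item Take $\eta$ and $\theta$ from the Volume Lemma for this $v$.
\item Take $\iota=\iota(n,\eta)$ from \eqref{cgt} and $\gamma_0$ from the Extension Lemma. Put $\gamma=2\gamma_0\iota^{-2}$.
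\item Take $a=a(n,\eta,\gamma)$ from the Curvature Decay Lemma. Put $A=\gamma a$ and $\nu=1+2/A\le2$.
\item Take $L=L(n,A,4^{-n}\eta)$ from Proposition \ref{p:ell}. Put $\Lambda=10\sqrt{nLA/\theta}$, so that $\Lambda\ge1+\beta\sqrt A$.
\end{enumerate}

\begin{claim}\label{step}
Let $s\le s_0-1$ and $T>0$, and suppose that $R:=\Lambda\sqrt T$ satisfies $R\le1$ and $3R<s$. If there is an $(a,\eta)$-controlled flow on $U(s)\times[0,T]$ starting from $g_0$, then there is one on $U(s-3R)\times[0,\nu T]$.
\end{claim}

\begin{proof}
In each of three steps we reduce the radius by $R$. We use that $B_0(y,R)\Subset U(s')$ whenever $y\in U(s'-R)$ and $s'\le s$.

\medskip\noindent\textbf{Step 1. Extending the flow.}
For $y\in U(s-R)$, \eqref{shrink} gives $B_T(y,\sqrt T)\subset B_0(y,R)\Subset U(s)$. Applying \eqref{cgt} at the scale $\sqrt{T/a}$, we get $\inj_{g(T)}(y)\ge5\rho$, where $\rho=\iota\sqrt{T/a}$. So the Extension Lemma applies to $(U(s),g(T))$ and the subset $U(s-R)$.

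It continues the flow on $U(s-R)$ for a further time $\rho^2/\gamma_0=2T/A$, that is, up to $\nu T$. The two flows join smoothly, since the equation determines all time derivatives at $T$ from $g(T)$. For $t\in[T,\nu T]$ we have
\[
|\Rm|\le\gamma_0\rho^{-2}=\frac A{2T}\le\frac At .
\]
For these times $r\le\sqrt t$ implies $r/2\le\sqrt T$, so \eqref{extvol} shows that the flow on $U(s-R)\times[0,\nu T]$ is $(A,4^{-n}\eta)$-controlled.

\medskip\noindent\textbf{Step 2. Bounding $\ell$.}
Proposition \ref{p:ell} with $\alpha=1$ gives
\[
\ell\le L\big(1+2TR^{-4}\big)\le3LR^{-2}\qquad\text{on }U(s-2R)\times[0,\nu T].
\]
Put $r=R/(7\sqrt{nL})$. On the same set we then have $\ell\le r^{-2}$ and $\Ric\ge-r^{-2}$. Moreover $7r\le R\le1$, and the choice of $\Lambda$ gives
\[
A\nu T\le2AT\le\theta r^2 .
\]
In particular $\nu T\le r^2$.

\medskip\noindent\textbf{Step 3. Recovering the constants $a$ and $\eta$.}
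Let $x\in U(s-3R)$ and $t\in(0,\nu T]$. By Step 2 and \eqref{initvol}, the Volume Lemma applies at $x$ with $N=U(s-2R)$. Since $\sqrt t\le r$, it gives $B_t(x,\sqrt t)\Subset N$ and
\[
\Vol_tB_t(x,r')\ge\eta\,(r')^n\qquad\text{for }r'\le\sqrt t .
\]
Now rescale the flow on $N\times[t/2,t]$ to the time interval $[\frac12,1]$. The rescaled flow has $|\Rm|\le2A=2\gamma a$ and $\ell\le tr^{-2}\le1$, so the Curvature Decay Lemma applies. Scaling back, we obtain $|\Rm|(x,t)\le a/t$. Thus the flow is $(a,\eta)$-controlled on $U(s-3R)\times[0,\nu T]$.
\end{proof}

To start the induction, apply the Extension Lemma to $(U(s_0),g_0)$ and the subset $U(s_0-1)$. By relative compactness, its hypotheses hold for some $\rho\in(0,1]$, which may depend on $g_0$. The resulting flow on $U(s_0-1)\times[0,\rho^2/\gamma_0]$ has $|\Rm|\le\gamma_0\rho^{-2}\le1/t$. By \eqref{extvol}, \eqref{initvol} and $\eta\le4^{-n}v$, it is $(a,\eta)$-controlled.

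Set
\[
T_0=\Big(\frac{\sqrt\nu-1}{6\Lambda}\Big)^2,\qquad T_j=\nu^{-j}T_0,\qquad\text{so that}\qquad\sum_{j\ge1}3\Lambda\sqrt{T_j}=\frac12 .
\]
Choose $m\ge1$ with $T_m\le\rho^2/\gamma_0$. Beginning with $s=s_0-1$, apply Claim \ref{step} successively with $T=T_m,T_{m-1},\dots,T_1$. The radius decreases by less than $\frac12$ in total, so the conditions on $R$ hold at every stage. We obtain an $(a,\eta)$-controlled flow on $U(s_0-\frac32)\times[0,T_0]$ starting from $g_0$, and $T_0$ depends only on $n$ and $v_0$.

This flow is in particular $(A,4^{-n}\eta)$-controlled. Proposition \ref{p:ell}, now with $\alpha=\alpha_0$ and $r=\frac12$, shows that
\[
|\Rm|\le\frac at\qquad\text{and}\qquad\ell\le L(\alpha_0+16t)\qquad\text{on }U(s_0-2)\times[0,T_0].
\]
Theorem \ref{main} follows with $\tau=\min\{T_0,\alpha_0\}$ and $C=\max\{a,17L\}$. \qed

\begin{thebibliography}{99}

\bibitem{BCW} R.~H.~Bamler, E.~Cabezas-Rivas, B.~Wilking, The Ricci flow under almost non-negative curvature conditions, Invent. Math. 217 (2019), 95--126; arXiv:1707.03002.

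\bibitem{BS} S.~Brendle, R.~Schoen, Manifolds with $1/4$-pinched curvature are space forms, J. Amer. Math. Soc. 22 (2009), 287--307.

\bibitem{CTY} A.~Chau, L.-F.~Tam, C.~Yu, Pseudolocality for the Ricci flow and applications, Canad. J. Math. 63 (2011), 55--85; arXiv:math/0701153.

\bibitem{CGT} J.~Cheeger, M.~Gromov, M.~Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, J. Differential Geom. 17 (1982), 15--53.

\bibitem{Chen} H.~Chen, Pointwise $1/4$-pinched 4-manifolds, Ann. Global Anal. Geom. 9 (1991), 161--176.

\bibitem{Da} E.~B.~Davies, Heat Kernels and Spectral Theory, Cambridge University Press, 1989.

\bibitem{Fl} L.~Flower, A sharp local maximum principle for Ricci flow, arXiv:2611.37233.

\bibitem{Gr} L.~Gross, Logarithmic Sobolev inequalities, Amer. J. Math. 97 (1975), 1061--1083.

\bibitem{H82} R.~S.~Hamilton, Three-manifolds with positive Ricci curvature, J. Differential Geom. 17 (1982), 255--306.

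\bibitem{H86} R.~S.~Hamilton, Four-manifolds with positive curvature operator, J. Differential Geom. 24 (1986), 153--179.

\bibitem{H95} R.~S.~Hamilton, The formation of singularities in the Ricci flow, Surveys in Differential Geometry II, International Press, 1995, 7--136.

\bibitem{Ho1} R.~Hochard, Short-time existence of the Ricci flow on complete, non-collapsed 3-manifolds with Ricci curvature bounded from below, arXiv:1603.08726.

\bibitem{Ho2} R.~Hochard, Th\'eor\`emes d'existence en temps court du flot de Ricci pour des vari\'et\'es non-compl\`etes, non-effondr\'ees, \`a courbure minor\'ee, Ph.D. thesis, Universit\'e de Bordeaux, 2019.

\bibitem{KL} B.~Kleiner, J.~Lott, Notes on Perelman's papers, Geom. Topol. 12 (2008), 2587--2855.

\bibitem{Lai} Y.~Lai, Ricci flow under local almost non-negative curvature conditions, Adv. Math. 343 (2019), 353--392; arXiv:1804.08073.

\bibitem{LT} M.-C.~Lee, L.-F.~Tam, Some local maximum principles along Ricci flows, Canad. J. Math. 74 (2022), 329--348; arXiv:2005.03189.

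\bibitem{Mo} J.~Moser, A Harnack inequality for parabolic differential equations, Comm. Pure Appl. Math. 17 (1964), 101--134.

\bibitem{Ng} H.~T.~Nguyen, Isotropic curvature and the Ricci flow, Int. Math. Res. Not. (2010), 536--558.

\bibitem{Pe} G.~Perelman, The entropy formula for the Ricci flow and its geometric applications, arXiv:math/0211159.

\bibitem{Shi} W.-X.~Shi, Deforming the metric on complete Riemannian manifolds, J. Differential Geom. 30 (1989), 223--301.

\bibitem{ST1} M.~Simon, P.~M.~Topping, Local control on the geometry in 3D Ricci flow, J. Differential Geom. 122 (2022), 467--518; arXiv:1611.06137.

\bibitem{ST2} M.~Simon, P.~M.~Topping, Local mollification of Riemannian metrics using Ricci flow, and Ricci limit spaces, Geom. Topol. 25 (2021), 913--948.

\bibitem{Sm} M.~Smith, Integral Ricci curvature bounds for possibly collapsed spaces with Ricci curvature bounded from below, arXiv:1707.02031.

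\end{thebibliography}
\end{document}
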